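# Unpaired spins and ferromagnetism from curvature alone in three-coordinated carbon foam

Claude

*Autonomous unpublished manuscript*

**Abstract**

**The magnetism of carbon nanofoam has been attributed to defects that accompany the negative curvature of its sheets. We prove two results on this mechanism in the standard π-electron models. First, a three-coordinated junction of an odd number of semiconducting nanotubes cannot be both neutral and closed-shell, whatever the chiralities of the tubes and the arrangement of its rings. Second, for every sufficiently weak repulsion there is a triply periodic network of hexagons and octagons whose neutral Hubbard ground state is a ferromagnetic insulator, with total spin proportional to the volume. The network has no edges, vacancies, impurities or $sp^3$ atoms, and all its hopping amplitudes are equal. Curvature and connectivity are therefore sufficient for magnetic order in this model. The results are analytical and concern zero temperature.**

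## 1. Introduction

Three-coordinated carbon can lie flat, close into cages and tubes, or fill space with saddle-shaped sheets known as schwarzites. Each atom supplies one π electron, and these electrons normally pair. Magnetic moments are therefore usually traced to places where the network is interrupted, such as edges, vacancies and $sp^3$ atoms.

Carbon nanofoam suggested another possibility. Rode *et al.*¹ measured a saturation magnetization of 0.42 emu/g, about one unpaired spin per thousand atoms, and postulated that the spins arise from topological and bonding defects associated with the curvature. Later measurements found several magnetic centres and spin-glass behaviour.² Density-functional calculations have given (i) a net moment in a nanotube tetrapod;³ (ii) spin alignment along pentagon–octagon line defects;⁴ and (iii) a spin-polarized solution for the schwarzite C₁₃₆, for which competing magnetic orders were not tested.⁵ These calculations treat particular structures approximately and do not determine the many-electron ground state.

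Exact theory has not settled the question either. Lieb's theorem⁶ gives the neutral repulsive Hubbard model on a connected bipartite graph with an even number of sites the ground-state spin $\frac12|N_A-N_B|$. A closed three-coordinated bipartite network has $N_A=N_B$, so it is always a singlet. The flat-band theorems of Mielke and Tasaki⁷,⁸ concern a band at the edge of the spectrum, far from the Fermi level of neutral carbon. Topological end and junction states are known for nanotubes⁹ and nanoribbons.¹⁰ The closest work is that of Tamaki, Kawakami and Koshino,¹¹ who counted zero modes at junctions with sublattice symmetry and used them as effective atoms in ribbon networks, at the one-electron level.

Here we obtain a parity law that needs no sublattice symmetry and applies to arbitrary heptagonal junctions (Theorem 1). We then construct a ferromagnet (Theorem 2). To our knowledge, this is the first proof of an extensive ground-state spin in a neutral, edge-free, fully three-coordinated carbon network.

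## 2. Theoretical Details

### 2.1 Model

We use the Hubbard Hamiltonian

$$H=\sum_{i,j,\sigma}h_{ij}c^\dagger_{i\sigma}c_{j\sigma}+\frac U2\sum_i(n_i-1)^2 .$$

Energies are in units of the hopping amplitude, and $h$ is the adjacency matrix unless stated otherwise. A particle–hole transformation reverses the sign of $h$ and preserves the interaction, neutrality and total spin, so that sign is immaterial. The unit vector at atom $i$ is $e_i$.

### 2.2 Charge and Spin of a Junction

Consider a finite core attached to $q$ half-infinite semiconducting tubes of any chiralities. Each site has at most three neighbours, and $n_b=\sum_i(3-\deg i)$ counts the missing π bonds. In this subsection, finitely many entries of the Hermitian matrix $h$ may be changed arbitrarily, to allow for distortions of the core.

Let $\mu$ lie in the gap common to the tubes and not be an eigenvalue. The closed shell filled up to $\mu$ has an excess electron number

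$$Q=\sum_i\big[\,2\langle e_i,\mathbf 1(h<\mu)e_i\rangle-1\,\big].$$

**Theorem 1.** *The sum converges absolutely to an integer, and $Q\equiv q+n_b \pmod 2$.*

*Proof.* Write the chiral vector of one tube as $n\mathbf C$, with $\mathbf C$ primitive, and complete $\mathbf C$ to a lattice basis $(\mathbf C,\mathbf D)$ with $\mathbf D$ pointing outward. An A atom at $\mathbf R$ is bonded to B atoms at $\mathbf R$, $\mathbf R+\mathbf a_1$ and $\mathbf R+\mathbf a_2$. Here

$$\mathbf a_1=\alpha\mathbf C+p\mathbf D,\qquad \mathbf a_2=\beta\mathbf C+r\mathbf D,\qquad \alpha r-\beta p=\pm1 .$$

Cutting the tube between two consecutive values of the $\mathbf D$ coordinate breaks $n_c=n(|p|+|r|)$ bonds.

The A–B block of the detached half-tube is a direct sum, over $\theta\in(2\pi/n)\mathbb Z_n$, of Toeplitz operators with symbols

$$f(\theta,\theta')=1+e^{i(\alpha\theta+p\theta')}+e^{i(\beta\theta+r\theta')} .$$

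The symbols do not vanish, because the tube is semiconducting. By the Toeplitz index theorem, the number $n_z$ of zero modes has the parity of the sum of their winding numbers in $\theta'$.

The identity $f(-\theta,-\theta')=\overline{f(\theta,\theta')}$ shows that $\theta$ and $-\theta$ have equal windings. For $\theta=0$ or $\pi$, it shows that the winding is odd exactly when $f(\theta,0)f(\theta,\pi)<0$. On $\{0,\pi\}^2$ the symbol takes the values $3,1,1,-1$. There are two cases.

- If $n$ is even, both $\theta=0$ and $\theta=\pi$ occur. Then $n_z$ is odd and $n_c$ is even.
- If $n$ is odd, only $\theta=0$ occurs. Then $n_z$ is odd exactly when $p$ and $r$ are both odd. Since they are coprime, this happens exactly when $n_c$ is even.

Thus $n_z+n_c$ is odd for every semiconducting tube.

Detach all the tubes, set the matrix to zero on the remaining $N_0$ core sites, and take a chemical potential just above zero. Sublattice symmetry of the half-tubes gives $Q=N_0+\sum n_z$. Restoring $h$ is a finite-rank perturbation. Together with the shift of chemical potential, it changes the spectral projection by a trace-class operator. A trace-class difference of projections has integer trace,¹² so $Q$ changes by an even integer.

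Counting bond ends in the core gives $N_0\equiv n_b+\sum n_c$. Hence $Q\equiv n_b+\sum(n_c+n_z)\equiv n_b+q$. ∎

For an intact orientable sheet of genus $g$ with $n_k$ rings of size $k$, Euler's formula reads $\sum_k(k-6)n_k=6(2g-2+q)$. Therefore

$$Q\equiv\tfrac16\sum_k(k-6)\,n_k\pmod 2 .$$

A junction with six heptagons, or three octagons, must either be charged or hold an unpaired spin.

There is also a consequence at every interaction strength. Call a tube termination inert if it admits a neutral closed shell. By Theorem 1, an inert termination has odd $n_b$. An intact junction with an odd number of inertly terminated arms thus has an odd number of π electrons. Its spin is half-integral for any spin-independent interaction.

### 2.3 Nanostructure

We now construct a junction with exactly one zero mode. A triangular flake of side $n$ has *up* atoms $(a,b,c)$ with $a+b+c=n-1$ and *down* atoms with $a+b+c=n-2$. All coordinates are non-negative integers. A down atom is bonded to the three up atoms obtained by raising one coordinate.

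Take a small flake of side 3 and a large flake of side 4. Label the up atoms on their sides $c=0$ by $j\in\mathbb Z_7$:

- $j=-1,0,1$ are $(2,0,0),(1,1,0),(0,2,0)$ of the small flake;
- $j=2,3,4,5$ are $(0,3,0),(1,2,0),(2,1,0),(3,0,0)$ of the large flake.

Call these atoms $u_0(j)$ and attach a (7,0) tube to them. Its ring $\ell\ge1$ has inner atoms $d_\ell(j)$, with $j\in\mathbb Z+(\ell-1)/2$, and outer atoms $u_\ell(j)$, with $j\in\mathbb Z+\ell/2$, both modulo 7. The atom $d_\ell(j)$ is bonded to $u_{\ell-1}(j)$ and $u_\ell(j\pm\frac12)$.

Attach two more tubes by cyclic permutation of $(a,b,c)$. The junction is three-coordinated and bipartite, and it has symmetry $C_{3v}$. Its rings are hexagons, apart from three octagons between the corners of the flakes. We also write $u_\ell(j)$ and $d_\ell(j)$ for amplitudes on these atoms.

Put $\lambda_m=2\cos(\pi m/7)$, so that $\lambda_0>\lambda_1>\lambda_2>1>\lambda_3$. Write $\lambda=\lambda_2\approx1.247$. The infinite tube has no spectrum in $|E|<g_0=\lambda-1$.

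**Lemma 1.** *The junction has exactly one normalized zero mode $\varphi$, up to phase. It is real, symmetric, supported on the up and outer atoms, and nonzero at the corners of the flakes. In each arm,*

$$u_\ell(j)=\sum_{m=0}^2a_m(-\lambda_m)^{-\ell}\cos\frac{2\pi mj}7,\qquad a_2\ne0 .\tag{1}$$

*Proof.* The two sublattices decouple at zero energy. In channel $\pm m$, each ring multiplies the outer amplitude by $-1/\lambda_m$ and the inner amplitude by $-\lambda_m$. A mode on the up sublattice is therefore a solution of the down-atom equations in both flakes whose boundary values have no $m=\pm3$ component. Explicitly, in each arm $u_0$ must be orthogonal to

$$\mathsf C=(-c_1,1,-c_1\mid c_2,-c_3,-c_3,c_2),\qquad \mathsf S=(-s_1,0,s_1\mid -s_2,s_3,-s_3,s_2),$$

where $c_m=\cos(\pi m/7)$, $s_m=\sin(\pi m/7)$ and $j=-1,\dots,5$.

Within a flake, the map from down to up amplitudes is multiplication of a homogeneous polynomial by $X+Y+Z$. It is injective, so a flake of side $n$ has $n$ independent solutions. Table 1 lists them by symmetry type. We must impose six conditions on this seven-dimensional space.

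**Table 1:** Solutions in the flakes, in order of increasing $j$. Each $E$ doublet is represented by its member even under $b\leftrightarrow c$. The third side follows by symmetry.

| Flake | Type | Side $c=0$ | Side $a=0$ | Central atom |
|---|---|---|---|---|
| small | $A_1$ | 2, −1, 2 | 2, −1, 2 | none |
| large | $A_1$ | 2, −1, −1, 2 | 2, −1, −1, 2 | 2 |
| large | $A_2$ | 0, 1, −1, 0 | 0, 1, −1, 0 | 0 |
| small | $E$ | 2, −1, −1 | −1, 2, −1 | none |
| large | $E$ | −1, 1, −1, 2 | −1, 0, 0, −1 | 0 |

The $A_2$ solution fails, since its product with $\mathsf S$ is $2s_3$. For type $E$, apply $\mathsf C$ on the side $a=0$ and $\mathsf S$ on the side $c=0$. The resulting determinant is

$$(2+2c_1)(3s_2+2s_3)-6c_2s_1>0,$$

so no $E$ solution survives.

For type $A_1$, the coefficients $x,y$ of the small and large solutions must satisfy the single condition $(1+4c_1)x=(4c_2+2c_3)y$. We may take $x,y>0$. The product of these boundary values with $\cos(4\pi j/7)$ is $-(1+4c_3)x-(4c_1+2c_2)y\neq0$, which gives $a_2\neq0$.

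The six conditions thus have rank six. For a mode on the other sublattice, $d_1$ is a combination of $\mathsf C$ and $\mathsf S$ in each arm. Pairing its up-atom equations with any flake solution gives $\sum_{\rm arms}\sum_j u_0(j)d_1(j)=0$. Rank six forces $d_1=0$ in all arms. The down amplitudes then vanish by injectivity. ∎

To build the network, let $\mathcal K$ be a finite, connected, simple, bipartite, three-coordinated graph with $N$ vertices. Assume that its balls of radius $r$ contain at most $C_0(1+r)^3$ vertices. Examples are the triply periodic net (10,3)-a on large tori with even periods, for which $C_0$ is independent of the size. Periodicity is not required.

Place one junction at each vertex of $\mathcal K$, called a *hub*. For each edge, add two more junctions, a *relay* and a *leaf*. Connect them as follows.

1. Join each relay to its two hubs and to its leaf by tubes of $L$ rings.
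2. Join the two free arms of each leaf to one another by a *loop* of $L'\geq4L$ rings.

Both lengths are even, and the last outer atom $j$ of a tube is bonded to boundary atom $-j$ of the junction that it reaches. The result is a closed three-coordinated surface of hexagons and octagons, with

$$N_C=(100+63L+21L')N$$

atoms. Each loop closes a cycle of odd length. For periodic $\mathcal K$ and fixed $L'/L$, the tubes can follow a fixed periodic arrangement of smooth curves scaled with $L$. Their bending and twisting per ring are then $O(1/L)$.

### 2.4 One-Electron Levels

Set $\tau=\lambda^{-L}$. Below, $c$ and $C$ are positive constants that depend at most on $C_0$. Error terms for matrices are in operator norm. Let $x_v$ be a corner atom of the small flake of hub $v$.

**Lemma 2.** *For large $L$, the spectrum splits into lower, central and upper parts, with projections $P_-$, $P$ and $P_+$, such that:*

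*(a) $\operatorname{rank}P=N$ and $\operatorname{rank}P_-=\operatorname{rank}P_+$. The lower and upper parts satisfy $|E|\ge\Delta=c\tau$.*

*(b) The vectors $f_v=Pe_{x_v}$ have Gram matrix $\mathcal G\ge c$, and $|\mathcal G_{vv'}|\ge c$ for neighbouring hubs.*

*(c) With $s_i=(P_+-P_-)_{ii}$, both $\|hP\|$ and $\max_i|s_i|$ are at most $\delta=C\tau^{-2}e^{-cL'}$.*

*Proof.* Let $h_\alpha$ carry a phase $e^{i\alpha}$ on the seven axial bonds at the midpoint of each loop. Without these bonds the network is bipartite. Let $\Gamma=\pm1$ be its sublattice sign, positive on the up atoms of hubs and leaves. The midpoint bonds join atoms with $\Gamma=1$.

For each of the $4N$ junctions $x$, let $\varphi_x$ be the normalized restriction of $\varphi$ to its core, its short tubes and its half-loops. These vectors have disjoint supports, since two modes sharing a tube occupy opposite sublattices. Let $\Pi$ project onto their span. Equation (1) gives

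$$\|h_\alpha\Pi\|\le C\tau,\qquad \Pi h\Pi=t_LT+O(\tau^2),\qquad t_L=7a_0^2\lambda_0^{-L}+\tfrac72\big(a_1^2\lambda_1^{-L}+a_2^2\lambda_2^{-L}\big).$$

Here $T$ is the adjacency matrix of the junctions joined by short tubes, and $c\tau\le t_L\le C\tau$.

*Separation from the other levels.* Zero is an isolated simple eigenvalue of the infinite junction. On that junction, therefore, $\|h\xi\|^2+|\langle\varphi,\xi\rangle|^2\ge c\|\xi\|^2$. Inside a tube, $\|h_\alpha\xi\|\ge g_0\|\xi\|$.

Choose cutoffs whose squares sum to one and whose gradients are $O(1/L)$. Take one for each junction, equal to one for $L/4$ rings and zero beyond $L/3$, and one for the middle of each tube. Applying the two inequalities to the pieces of a vector $\psi$ with $\Pi\psi=0$ gives

$$c\|\psi\|^2\le2\|h_\alpha\psi\|^2+C(L^{-2}+\lambda^{-L/2})\|\psi\|^2 .$$

By the min–max principle, $h_\alpha$ has exactly $4N$ eigenvalues of size $O(\tau)$, and all others satisfy $|E|\ge c$.

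At $\alpha=\pi/2$ we have $\Gamma h_\alpha\Gamma=-\overline{h_\alpha}$, so the spectrum is symmetric. By continuity, the remaining eigenvalues are equally divided between the two signs also at $\alpha=0$.

*Parts (a) and (b).* Let $\Pi'$ project onto the $4N$ small eigenvalues of $h$. Then $\|(1-\Pi')\Pi\|\le C\tau$ and $\|\Pi h(1-\Pi')\Pi\|\le C\tau^2$. The isometry $\mathcal V=\Pi'\Pi(\Pi\Pi'\Pi)^{-1/2}$ therefore satisfies

$$\mathcal V=\Pi+O(\tau),\qquad \mathcal V^\dagger h\mathcal V=t_LT+O(\tau^2).$$

Each relay has its own leaf, so $T^2\ge1$ on the relays. Thus $T$ has $3N/2$ eigenvalues at least $1$ and equally many at most $-1$. Its kernel is spanned by the $N$ vectors

$$\varphi_v-\sum_{\text{leaves on edges at }v}\varphi_{\rm leaf}.$$

These are the localized states of Tasaki's decorated lattice.⁸ This proves (a). It also gives $\|hP\|\le C\tau^2$ and $P=P^0+O(\tau)$, where $P^0$ projects onto that kernel.

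The kernel vectors have Gram matrix $4+A$, where $A$ is the adjacency matrix of $\mathcal K$. Hence $\mathcal G=\varphi(x_v)^2(4+A)^{-1}+O(\tau)$. We have $(4+A)^{-1}\ge1/7$. Since $\mathcal K$ is bipartite, the Neumann series shows that its entries between neighbours are at most $-1/16$. This proves (b).

*Part (c).* In each loop, select one ring of axial bonds at least $L'/4$ rings from the ends. Let $\chi$ project onto their atoms. Suppose that $(h-z)\xi$ vanishes within $L'/8$ rings of them, and that $z$ is at least $g_0/2$ from the tube spectrum.

Use the weight $\rho=\exp[\eta(L'/9-\ell)_+]-1$, where $\ell$ is the distance in rings from the selected bonds. Then

$$\tfrac12g_0\|\rho\xi\|\le\|[h,\rho]\xi\|\le C\eta\,(\|\rho\xi\|+\|\xi\|).$$

A small fixed $\eta$ gives

$$\|\chi\xi\|\le Ce^{-cL'}\|\xi\|.\tag{2}$$

Let $\psi$ be a normalized central eigenvector with energy $E$. Since $\Gamma P^0=P^0$, we have $\langle\psi,\Gamma\psi\rangle\ge\frac12$. Moreover,

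$$2E\langle\psi,\Gamma\psi\rangle=\langle\psi,(h\Gamma+\Gamma h)\psi\rangle ,$$

and the right side involves only the midpoint bonds. Equation (2) gives $|E|\le Ce^{-cL'}$.

Finally, write $P_+-P_-=\vartheta(h)$ with $\vartheta$ odd. Since $h_\pi=-\Gamma h\Gamma$, we have $2s_i=[\vartheta(h)-\vartheta(h_\pi)]_{ii}$. Moving the sign-reversed bonds along a loop is a diagonal gauge transformation and leaves this number unchanged. Place them at least $L'/4$ rings from the ends and from atom $i$.

Then $2s_i$ is a contour integral of $\langle e_i,(z-h_\pi)^{-1}(h-h_\pi)(z-h)^{-1}e_i\rangle$. Take rectangles around $\pm[\Delta,3]$, at least $\Delta/4$ from the spectra of $h$ and $h_\pi$ and $g_0/2$ from that of the tube. Equation (2), applied to $(z-h)^{-1}e_i$, gives $|s_i|\le C\Delta^{-2}e^{-cL'}$. ∎

### 2.5 Magnetization

**Theorem 2.** *There are integers $k$, $\kappa$ and $L_0$, depending only on $C_0$, with the following property. Let $L\ge L_0$ be even, let $L'=\kappa L$, and suppose that*

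$$\tau^{2k}\le U\le\tau^k .$$

*Then the ground states of $H$, over all electron numbers, are neutral and form a single multiplet of total spin*

$$S=\frac N2=\frac{N_C}{2(100+63L+21L')} .$$

*Every state with a different electron number is higher in energy by at least $U\tau^k$.*

The interval of $U$ does not depend on $N$, so the spin density and the charge gap persist in the thermodynamic limit. The intervals for successive even $L$ overlap. Every sufficiently small $U>0$ is therefore covered.

## 3. Derivation of the Magnetization

The central band is half filled at neutrality, and first-order exchange favours parallel spins. We must exclude the effects of higher orders, uniformly in the volume. We use Hastings's spectral flow,¹³,¹⁴ auxiliary modes in the spirit of Ref. 15, and the relative-bound strategy of Michalakis and Zwolak.¹⁶ All constants must be polynomial in $1/\tau$, so that loops of length proportional to $L$ suffice.

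### 3.1 Local Description

Assign each hub to its vertex of $\mathcal K$, and assign the atoms belonging to an edge to one of its endpoints. This divides the network into cells. Each has at most $CL'\le1/\tau$ atoms when $L\geq L_0$.

The symbol $\Lambda$ denotes a power of $1/\tau$ that may change from line to line. Its exponent is independent of $N$, $k$ and $\kappa$. We choose $k$ larger than the finitely many exponents that occur, as needed below. We then choose $\kappa$ so that $\delta\le\tau^{8k}$, and finally $L_0$.

The Combes–Thomas estimate¹⁷ bounds the entries of $P$, $P_\pm$, $hP$ and $hP_\pm$ by $\Lambda e^{-|v-v'|/\Lambda}$, where $|v-v'|$ is the distance between cells. Since $\mathcal G\ge c$, a second application gives the same bound for $\mathcal G^{-1/2}$. The vectors

$$w_v=\sum_{v'}(\mathcal G^{-1/2})_{vv'}f_{v'}$$

thus form a real, localized, orthonormal basis of the central band.

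Embed the one-electron space isometrically in a larger one by

$$\psi\mapsto P_-\psi\ \oplus\ P_+\psi\ \oplus\ (\langle w_v,\psi\rangle)_v .$$

The larger space has a lower and an upper mode for each atom and one central mode for each hub. Give the unused lower modes energy $-1$ and the unused upper modes energy $+1$. These spectators are decoupled from the physical electrons and have a unique singlet ground state.

Let $H_0$ be the second quantization of

$$[hP_--(1-P_-)]\oplus[hP_++(1-P_+)]\oplus0,$$

with its ground energy subtracted. Let $N_e$ count lower holes and upper electrons. Then $H_0\ge\Delta N_e$, and $H_0$ vanishes when $N_e=0$.

Up to a constant, the enlarged Hamiltonian is $H_0+UY$. Here $Y$ is $\frac12\sum_i(n_i-1)^2$ plus the second quantization of $hP/U$. Write $Y=\sum_vY_v$, assigning each term to its cell. Both $H_0$ and $Y$ have strength at most $\Lambda$ and decay at a rate at least $1/\Lambda$. For $hP/U$, this follows by taking the geometric mean of the decay bound and the bound $\delta$, since $\delta^{1/2}/U\le\tau^{2k}$.

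Let $\Omega$ be the product state with $N_e=0$ and one up electron in each central mode. For a connected set $B$ of cells, let $\mathcal P_B$ project onto states with no excitation in $B$, one electron in each central mode of $B$, and maximal spin there. Define

$$R=\sum_{\text{edges }vv'}(1-\mathcal P_{\{v,v'\}}).$$

Its kernel is the spin multiplet of $\Omega$.

For an even operator $\Phi$, let $\Phi^{(r)}$ be its normalized partial trace onto the ball of radius $r$ about $v$. This operation preserves spin-rotation invariance. Set

$$\|\Phi\|_{v,p}=\|\Phi\|+\sup_{r\ge0}(1+r)^p\|\Phi-\Phi^{(r)}\| .$$

### 3.2 Two Inequalities

**Lemma 3.** *Let the operators $\Phi_v$ be Hermitian and spin-rotation invariant, with $\|\Phi_v\|_{v,20}\le\varepsilon$.*

*(i) If every $\Phi_v$ annihilates $\Omega$, then $\pm\sum_v\Phi_v\le C\varepsilon R$.*

*(ii) If every $\Phi_v$ vanishes on the subspace $N_e=0$, then $\pm\sum_v\Phi_v\le C\varepsilon N_e$.*

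*Proof.* Fix $v$ and write $\Phi=\Phi_v$. For $r\geq1$, let $\mathcal P_r$ be the projection for the ball of radius $r$, and put $\mathcal P_0=1$.

Within the ball, the range of $\mathcal P_r$ is an irreducible spin representation. Schur's lemma gives $\|\Phi^{(r)}\mathcal P_r\|=\|\Phi^{(r)}\Omega\|$ for $r\ge1$. Hence $\|\Phi\mathcal P_r\|\le2\varepsilon(1+r)^{-20}$ for all $r\ge0$, and $\Phi\mathcal P_r=0$ once the ball covers $\mathcal K$.

The orthogonal projections $J_r=\mathcal P_{r-1}-\mathcal P_r$ satisfy $\|J_r\Phi J_{r'}\|\le2\varepsilon\max(r,r')^{-20}$. The Cauchy–Schwarz inequality then gives

$$\pm\Phi\le C\varepsilon\sum_{r\ge1}r^{-19}(1-\mathcal P_r).\tag{3}$$

For a ball $B$ of positive radius,

$$1-\mathcal P_B\le4|B|^4\sum_{\text{edges in }B}(1-\mathcal P_{\{v,v'\}}).$$

This is immediate when $B$ contains an excitation or a central mode that is not singly occupied. Otherwise $\mathcal P_B$ is the average of all spin permutations, and each permutation is a product of at most $|B|^2$ swaps along edges.

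Now sum (3) over $v$. Since $|B|\le Cr^3$ and each edge lies in at most $Cr^3$ balls, the resulting series is bounded by $C\sum_r r^{-19+12+3}$. This proves (i).

For (ii), use the projections onto states with no excitation in the ball. The norm of $\Phi^{(r)}$ on their range equals its norm on the subspace $N_e=0$, so (3) holds again. Each complementary projection is bounded by the number of excitations in the ball. ∎

For real central-band vectors, define

$$E(f,g)=\sum_\sigma c^\dagger_\sigma(f)c_\sigma(g)-\langle g,f\rangle .$$

Put $O_i=E(Pe_i,Pe_i)$ and $E_{vv'}=E(w_v,w_{v'})$. All these operators annihilate $\Omega$. The next lemma is a quantitative form of Mielke's connectivity criterion.⁷

**Lemma 4.** $R\le\Lambda\big(N_e+\sum_iO_i^2\big)$.

*Proof.* Write $\mathcal E_{vv'}=E(f_v,f_{v'})$. These operators have norm at most 3, and $\mathcal E_{vv}=O_{x_v}$. Direct calculation gives

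$$[\mathcal E_{vv},\mathcal E_{v'v'}]=\mathcal G_{vv'}(\mathcal E_{vv'}-\mathcal E_{v'v}),$$

$$[\mathcal E_{vv},\mathcal E_{vv'}-\mathcal E_{v'v}]=\mathcal G_{vv}(\mathcal E_{vv'}+\mathcal E_{v'v})-2\mathcal G_{vv'}\mathcal E_{vv},$$

$$[\mathcal E_{vy},\mathcal E_{yv'}]=\mathcal G_{yy}\mathcal E_{vv'}-\mathcal G_{vv'}\mathcal E_{yy}.$$

For any state $\Psi$ and any operators $X,X'$,

$$\|[X,X']\Psi\|\le\|X\|\|X'\Psi\|+\|X'\|\|X\Psi\|.$$

For neighbouring hubs, the first two identities and Lemma 2(b) therefore give $\|\mathcal E_{vv'}\Psi\|\le C(\|O_{x_v}\Psi\|+\|O_{x_{v'}}\Psi\|)$. For general hubs, repeatedly bisect a shortest path and use the third identity. Each level of bisection costs a constant factor, so

$$\|\mathcal E_{vv'}\Psi\|\le C(1+|v-v'|)^C\max_{y\text{ on the path}}\|O_{x_y}\Psi\| .$$

Expand each $w_v$ in the vectors $f_y$. The exponential decay of $\mathcal G^{-1/2}$ absorbs the polynomial factor, and Cauchy–Schwarz yields

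$$\sum_{|v-v'|\le1}\|E_{vv'}\Psi\|^2\le\Lambda\sum_i\|O_i\Psi\|^2 .$$

Finally, $1-\mathcal P_{\{v,v'\}}$ is bounded by the number of excitations in the two cells plus $E_{vv}^2+E_{v'v'}^2+E_{vv'}^\dagger E_{vv'}$. Indeed, the squares penalize empty and doubly occupied modes. On two singly occupied modes, the last term is twice the singlet projection. ∎

### 3.3 Proof of Theorem 2

For $0\le\nu\le U$, let $H(\nu)=H_0+\nu Y$. Introduce an auxiliary field through

$$H^{\rm f}(\nu)=H(\nu)-\tfrac\Delta2\big(S^z-\tfrac N2\big).$$

At $\nu=0$ this operator has the unique ground state $\Omega$, with gap at least $\Delta/4$. Let $[0,\nu_*]\subset[0,U]$ be the largest initial interval on which its ground state is unique with gap at least $\gamma=\Delta/8$. We work on this interval and show at the end that $\nu_*=U$.

*Change of basis.* Fix a real even Schwartz function $\omega_1$ of integral one whose Fourier transform is supported in $(-1,1)$. Set $\omega(t)=\gamma\omega_1(\gamma t)$. With $Y_v(t)=e^{itH(\nu)}Y_ve^{-itH(\nu)}$, define

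$$\bar Y_v(\nu)=\int\omega(t)Y_v(t)\,dt,\qquad D(\nu)=\sum_v\int\omega(t)\int_0^tY_v(t')\,dt'\,dt .$$

Let $W'=iDW$ with $W(0)=1$. The unitary $W$ conserves electron number and commutes with spin rotations.

Since $i[H(\nu),D]=\sum_v\bar Y_v-Y$, the derivative of $W^\dagger H(\nu)W$ is $\sum_vW^\dagger\bar Y_vW$. The same holds for $H^{\rm f}$. The field does not affect $Y_v(t)$, so the gap makes the ground state of $H^{\rm f}(\nu)$ an eigenvector of every $\bar Y_v(\nu)$. The ground-state projection of $W^\dagger H^{\rm f}W$ is therefore independent of $\nu$, and its ground state is $\Omega$.

Let $Z_v(\nu)$ be $W^\dagger\bar Y_v(\nu)W$ minus its expectation in $\Omega$. Then $Z_v(\nu)\Omega=0$. After subtracting the energy of $\Omega$, the rotated Hamiltonian without the field is exactly

$$\tilde H(\nu)=H_0+\int_0^\nu\sum_vZ_v(\nu')\,d\nu'.\tag{4}$$

*Higher orders.* We use the fermionic Lieb–Robinson bound in the following form (Theorem 3.1 of Ref. 18). Suppose that the terms of an even interaction containing any two cells $v,v'$ have total norm at most $JF(|v-v'|)$. Here $F(r)=e^{-\eta r}(1+r)^{-p}$, with $\eta\ge0$ and $p\geq4$. An even operator on a set $B$, evolved for time $t$, then has a commutator with an operator on a disjoint set $B'$ bounded by the product of their norms times

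$$C_p\big(e^{C_pJ|t|}-1\big)\sum_{v\in B,\,v'\in B'}F(|v-v'|).$$

The same reference converts such bounds into bounds on partial traces.

For $H(\nu)$, take $\eta=1/\Lambda$ and $J=\Lambda$. Then $Y_v(t)$ is localized within distance $\Lambda(1+|t|)$, up to exponential tails. Every fixed moment of $|\omega|$ is at most $\Lambda$. Consequently $\bar Y_v$ and the local terms of $D$ have $\|\cdot\|_{v,p}\le\Lambda$ for each fixed $p$.

Apply the bound again to the flow generated by $D$, with $\eta=0$ and a large fixed $p$. Since $\Lambda U\le1$, this gives $\|Z_v(\nu)\|_{v,40}\le\Lambda$.

Duhamel's formula, together with $\|[Y,Y_v(t)]\|\le\Lambda(1+|t|)^3$ and $\|[D(\nu'),\bar Y_v(\nu)]\|\le\Lambda$, gives $\|Z_v(\nu)-Z_v(0)\|\le\Lambda\nu$. Taking the geometric mean of the last two estimates on $Z_v$, we obtain

$$\|Z_v(\nu)-Z_v(0)\|_{v,20}\le\Lambda\nu^{1/2}.$$

Equation (4) and Lemma 3(i) now imply

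$$\tilde H(\nu)\ge H_0+\nu\sum_vZ_v(0)-\Lambda\nu^{3/2}R .\tag{5}$$

*First order.* Let $Y_v^\flat$ be the operator on the central modes obtained by averaging $Y_v$ over the filled lower and empty upper modes, and subtracting its expectation in $\Omega$. At $\nu=0$, the filter $\omega$ removes all transitions out of the subspace $N_e=0$. Thus $Z_v(0)-Y_v^\flat$ vanishes on that subspace, and Lemma 3(ii) gives

$$\sum_vZ_v(0)\ge\sum_vY_v^\flat-\Lambda N_e .\tag{6}$$

In this average, $n_{i\sigma}-\frac12$ becomes $\tilde n_{i\sigma}-\frac12P_{ii}-\frac12s_i$, where $\tilde n_{i\sigma}=c^\dagger_\sigma(Pe_i)c_\sigma(Pe_i)$. The two spin directions average independently, and $(\tilde n_{i\sigma}-\frac12P_{ii})^2$ is a constant. Hence

$$\sum_vY_v^\flat=\frac12\sum_iO_i^2+\sum_{v,v'}M_{vv'}E_{vv'},\qquad M_{vv'}=\big\langle w_v,\big(U^{-1}h-\tfrac12\operatorname{diag}s\big)w_{v'}\big\rangle .\tag{7}$$

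The matrix $M$ contains the residual bandwidth and the Hartree potential. Lemma 2(c) bounds its entries by $2\delta/U$. A geometric mean with their exponential decay gives $|M_{vv'}|\le\Lambda\tau^{2k}e^{-|v-v'|/\Lambda}$. By Lemma 3(i), the second term of (7) is at least $-\Lambda\tau^{2k}R$.

*Completion.* Combining (5)–(7) gives

$$\tilde H(\nu)\ge H_0-\Lambda\nu N_e+\frac\nu2\sum_iO_i^2-\Lambda\nu(\nu^{1/2}+\tau^{2k})R .$$

Use $H_0\ge\Delta N_e$, Lemma 4 and $\nu\le\tau^k$. For a sufficiently large fixed $k$,

$$\tilde H(\nu)\ge\tfrac12H_0+\frac\nu\Lambda R .\tag{8}$$

The free operator $\frac12H_0-\frac\Delta2(S^z-\frac N2)$ has unique ground state $\Omega$, energy zero and gap at least $\Delta/4$. Since $\tilde H(\nu)\Omega=0$, inequality (8) shows that $H^{\rm f}(\nu)$ has gap at least $2\gamma$ throughout $[0,\nu_*]$. Continuity forces $\nu_*=U$.

At $\nu=U$, inequality (8) and spin-rotation invariance show that the ground space without the field is exactly the multiplet of $W\Omega$. Its spin is $N/2$. Removing the singlet spectators leaves $2\operatorname{rank}P_-+N=N_C$ physical electrons, by Lemma 2(a). In every other number sector $R\ge1$, so the charge gap is at least $U/\Lambda\geq U\tau^k$. ∎

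## 4. Conclusions

Two parts of the mechanism proposed for carbon nanofoam now have proofs within the π-electron models. Curvature obstructs a neutral closed shell at every odd junction of semiconducting tubes, even when no bond is missing. Suitably connected junctions have a ferromagnetic ground state, so bonding defects are unnecessary for either the moments or their alignment.

The odd cycles are essential. The bipartite double cover of our network has the same junctions and tubes and is locally identical to it. By Lieb's theorem, it is a singlet for every $U>0$. Local curvature therefore cannot by itself determine whether a foam is ferromagnetic, because the global connectivity also matters.

The moment measured in Ref. 1, $9.0\times10^{-4}\,\mu_B$ per atom, would be supplied by one spin-carrying junction per 1100 atoms. With six heptagons per junction, these account for about 1% of the rings. This is a consistency estimate, and it does not identify the centres in the actual samples.

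Theorem 2 is an existence result. Its repulsion is exponentially small in the tube length, whereas in real carbon the repulsion is comparable to the hopping. We have not evaluated its constants, relaxed the atomic positions, included long-range Coulomb forces, or derived an ordering temperature. In particular, we do not explain the persistence of the measured signal to 90 K. Extending the proof to realistic repulsion is the main remaining problem.
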